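# Sharp thresholds for the Yule approximation of sequentially growing random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superimposing $d\ge2$ independent permutations, each grown by the Chinese Restaurant Process, gives a growing random $2d$-regular graph. Johnson and Pal proved that its counts of cycles of bounded length converge to a system of Yule processes with immigration. We determine how long the cycles may be. Put $q=2d-1$, start at $n$ vertices, and observe the counts of cycles of length at most $r$ for all future time. The total variation distance from the Yule system has order exactly $\min(1,q^{2r}/n)$, uniformly in $d$, and for fixed $d$ we find its limit. Approximation on the scale of the standard deviations extends to cycles about four times as long: for fixed $d$, it holds uniformly in time if and only if $r^3q^r=o(n^2)$.

## 1. Introduction

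We study a sequence of $2d$-regular multigraphs $G_m$ on $[m]=\{1,\dots,m\}$, whose edges are directed and carry labels in $[d]$. The graph $G_0$ is empty. To obtain $G_m$ from $G_{m-1}$, choose $x_1,\dots,x_d$ independently and uniformly from $[m]$. If $x_l=m$, put a loop with label $l$ at $m$. Otherwise the $l$-edge leaving $x_l$ is *hit*, meaning that it is subdivided by $m$. The edges of $G_m$ then describe $d$ independent uniform permutations $\pi_1,\dots,\pi_d$.

Insert vertex $m$ after an independent exponential wait of rate $m$. Let $G(t)$ be the graph at time $t$ and $V_t$ its number of vertices. Then $V_t$ is geometric, and $e^{-t}V_t$ has an exponential limit. Let $C_k(t)$ count the simple cycles of length $k$ in $G(t)$, ignoring directions, and put $C=(C_1,\dots,C_r)$.

Write $q=2d-1$. The number $a_k$ of cyclically reduced words of length $k$ in the letters $\pi_l^{\pm1}$ is $q^k+1$ for odd $k$ and $q^k+q$ for even $k\geq 2$. With $a_0=0$, set
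$$\lambda_k=\frac{a_k}{2k},\qquad \mu_k=\frac{a_k-a_{k-1}}2 .$$
Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis, and $\mathbf e_{r+1}=0$. The *Yule system* $N$ is the Markov chain on $\mathbb Z_+^r$ that jumps by $\mathbf e_k$ at rate $\mu_k$ and by $\mathbf e_{k+1}-\mathbf e_k$ at rate $kN_k$. We call these $2r$ jumps *elementary*. The chain starts from its invariant law, under which the $N_k$ are independent $\mathrm{Poi}(\lambda_k)$ variables.

The main theorem of Johnson and Pal [10, Theorem 1] says that, for fixed $d$ and $r$, $C(s+\cdot)$ converges to $N$ in the Skorokhod topology as $s\to\infty$.

### 1.1. Main results

Let $\Delta(n)$ be the total variation distance between the law of $(N(t),t\ge0)$ and the law of $(C(s+t),t\ge0)$ given $V_s=n$. It does not depend on $s$.

**Theorem 1.** *There are absolute constants $c_1,c_2>0$ such that, for all $d\ge2$ and $n,r\ge1$,*
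$$c_1\min(1,q^{2r}/n)\le\Delta(n)\le c_2\,q^{2r}/n .$$
*Moreover, $\Delta(n)\to1$ whenever $q^{2r}/n\to\infty$. Without conditioning on $V_s$, the distance has order $x\log(1+1/x)$, where $x=q^{2r}e^{-s}$.*

For fixed degree we can identify the transition.

**Theorem 2.** *Fix $d\ge2$. As $n\to\infty$, uniformly in $r$,*
$$\Delta(n)=1-\exp(-\gamma q^{2r}/n)+o(1),\qquad \gamma=\frac{(2q-1)^2}{8(q-1)^2}-\frac q{4(q+1)} .$$

Exact agreement thus ends at length $\frac12\log_qn$, where one insertion starts to affect two cycles. Well beyond length $\log_q n$, each insertion affects polynomially many cycles. The Yule system nevertheless describes the fluctuations up to length $2\log_qn-3\log_q\log n$.

**Theorem 3.** *Fix $d\ge2$ and let $r=r(s)$. There are couplings of $C(s+\cdot)$ and $N$ under which*
$$\sup_{t\ge0}\ \max_{k\le r}\ \frac{|C_k(s+t)-N_k(t)|}{\sqrt{\lambda_k}}\longrightarrow0\quad\text{in probability as }s\to\infty$$
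*if and only if $r^3q^r=o(e^{2s})$.*

Johnson and Pal also construct polynomials $f_k$ whose linear eigenvalue statistics $\operatorname{tr}f_k(G(s+\cdot))$ converge to $N_k$ [10, Theorem 5].

**Corollary 4.** *The upper bound of Theorem 1, and Theorem 2, hold with $\operatorname{tr}f_k(G(\cdot))$ in place of $C_k$. The coupling of Theorem 3 exists for these statistics if $r^9q^r=o(e^{2s})$.*

We do not claim that this last range is sharp. Nor do we treat growing $d$ in Theorems 2 and 3.

### 1.2. Existing literature

Poisson limits for the cycle counts of a single random regular graph go back to Bollobás [1] and Wormald [15]. Growing lengths and degrees were treated in [12, 9] for the uniform model and in [5, 10] for the permutation model. We use Johnson's bound [8, Theorem 2.4]: for all $d\ge2$ and $n,r\ge1$, with an absolute constant,
$$d_{\rm TV}\big(C(G_n),N(0)\big)=O(r^2q^r\log q/n).\tag{1}$$
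This concerns a single time. The process limits of [10], and their extension by Ganguly and Pal [7] to transposition dynamics, keep the lengths bounded and give no rate.

The proof in [10] reverses time. We work forward and compare jump rates, as in Brown [3]. Formula (2) below is standard for word maps [13, 11], and fiber products of labeled graphs come from Stallings [14]. The Appendix uses Lindeberg's method to build a coupling, following Yurinskii [16]. For martingales, the gain from vanishing third moments appears in [4].

## 2. Preliminaries

From now on $m$ is large and $q^r\le m^2$, so $r=O(\log m)$. We write $c$ for small positive constants. Constants may depend on $d$, but they are absolute in Lemmas 5, 7 and 8, in Section 3.1 and in (15).

### 2.1. Combinatorics on patterns

A *pattern* $H$ is a finite directed graph with edge labels in $[d]$, in which each vertex has at most one incoming and one outgoing edge of each label. All our patterns have $O(r)$ vertices and edges. Let $v$ be the number of vertices, $e_l$ the number of $l$-edges, and $\chi=v-\sum_le_l$. The *rank* $\rho$ is the dimension of the cycle space.

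For a cyclically reduced word $w$, let $O_w$ be the rooted cycle that spells $w$. Let $X_H(G)$ count the embeddings of $H$ in $G$ that preserve labels and directions. Then
$$\mathbf EX_H(G_m)=\frac{[m]_v}{\prod_l[m]_{e_l}}=m^{\chi}\exp\Big(-\frac1m\Big[\binom v2-\sum_l\binom{e_l}2\Big]+O\Big(\frac{r^3}{m^2}\Big)\Big).\tag{2}$$

The product $H\times H'$ has an $l$-edge $(x,x')\to(y,y')$ whenever $x\to y$ and $x'\to y'$ are $l$-edges. A *gluing* is a union $\Gamma$ of its components on which both projections are injective. Identifying $H$ and $H'$ along $\Gamma$ gives a pattern $H\cup_\Gamma H'$ of characteristic $\chi(H)+\chi(H')-\chi(\Gamma)$. The set on which two embeddings coincide is a gluing, so
$$X_HX_{H'}=\sum_\Gamma X_{H\cup_\Gamma H'} .$$
Call a gluing *cyclic* if it is nonempty and has no tree component. Call $H,H'$ *transverse* if every component of $H\times H'$ is both a tree and a gluing.

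**Lemma 5.** *Let $\psi(H,H')=\operatorname{Cov}(X_H,X_{H'})/(\mathbf EX_H\,\mathbf EX_{H'})$ in $G_m$. Then*
$$\psi(H,H')=O\Big(r^2/m+\sum_{\Gamma\text{ cyclic}}m^{-\chi(\Gamma)}\Big).$$
*If $H,H'$ are transverse, then $\psi(H,H')=O(r^4/m^2)$.*

*Proof.* By (2), a gluing contributes $m^{-\chi(\Gamma)}(1+O(r^2/m))$ to $1+\psi$. The product has $O(r^2)$ components, and a tree has $\chi=1$. Summing over the tree components of $\Gamma$ therefore gives a factor $1+O(r^2/m)$, which proves the first claim.

A transverse product has exactly $p=vv'-\sum_le_le'_l$ components. Up to errors $O(r^4/m^2)$, the empty gluing contributes $1-p/m$ by (2), the connected gluings contribute $p/m$, and the others contribute nothing. ∎

**Lemma 6.** *In $G_m$, for $k\le r$,*
$$0\le\lambda_k-\mathbf EC_k=O(k^2\lambda_k/m),\qquad \operatorname{Var}C_k=O(\lambda_k+r^4\lambda_k^2/m^2).$$
*For large $k$, also $\lambda_k-\mathbf EC_k\ge ck^2\lambda_k/m$.*

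*Proof.* We have $2kC_k=\sum_{|w|=k}X_{O_w}$, and
$$1\ge\mathbf EX_{O_w}=1-\Big(k^2-\sum e_l^2\Big)\Big/(2m)+O(k^4/m^2).$$
For small $\delta$ and large $k$, at most $2^k$ words have one label in all but $\delta k$ places, because each run of a label has constant direction. All other words have $k^2-\sum e_l^2\ge\delta k^2$. This proves the bounds on the mean.

Two $k$-cycles are transverse unless they are isomorphic, and their cyclic gluings are the isomorphisms. For each $u$ there are $2k$ choices of $w$ together with an unrooted isomorphism $O_u\to O_w$. Now apply Lemma 5. ∎

### 2.2. Cycles through the new vertex

For a connected rooted pattern $K$, let $A_K$ be the event that $K$ embeds in $G_m$ with its root at $m$. Such an embedding is unique, so
$$\mathbf P(A_K)=m^{-\rho(K)}(1+O(r^2/m)).$$
Let $I_w$ be the indicator of $A_{O_w}$. The *root component* of $K\times O_w$ is the one containing the pair of roots. The event $A_K\cap\{I_w=1\}$ is the disjoint union of the events $A_{K'}$, where $K'=K\cup_\Gamma O_w$ and $\Gamma$ contains the root component. We write $O_w\subset K$ if $O_w$ embeds in $K$ as a rooted pattern. This holds for at most $2^{\rho(K)+1}$ words.

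**Lemma 7.** *Suppose $O_w\not\subset K$. For fixed $\theta\ge1$,*
$$\sum_{K'}\mathbf P(A_{K'})\theta^{\rho(K')}=O\big(\mathbf P(A_K)\theta^{\rho(K)}/m\big).$$
*Given $A_K$, the disconnected gluings have total probability $O(r^2/m^2)$. Hence $\mathbf E[I_w\mid A_K]$ equals $1/m+O(r^2/m^2)$ if the root component is a gluing, and $0$ otherwise.*

*Proof.* Each $\Gamma$ is a proper subgraph of the cycle, so it consists of $i\ge1$ paths, and $\rho(K')=\rho(K)+i$. There are at most $O(r^2)^{i-1}$ such gluings. Sum over $i$. ∎

Write $\mathbf E_m=\mathbf E[\,\cdot\mid G_{m-1}]$. Form $K^-$ by removing the root of $K$, merging any two edges at the root that have the same label, and deleting the other edges at the root. Let $\mathcal L$ be the set of labels at the root. An embedding of $K^-$ in $G_{m-1}$ extends to $K$ exactly when each $x_l$ with $l\in\mathcal L$ takes one specified value and no edge with a label outside $\mathcal L$ is hit. Thus
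$$\mathbf E_m1_{A_K}=X_{K^-}(G_{m-1})\,m^{-|\mathcal L|}\prod_{l\notin\mathcal L}(1-e_l/m)=\mathbf P(A_K)\frac{X_{K^-}(G_{m-1})}{\mathbf EX_{K^-}(G_{m-1})}.\tag{3}$$

As in [10], a cycle through $m$ is *grown* if it has two edges with the same label at $m$, and *spontaneous* otherwise. Define:

- $B_k$, the number of spontaneous $k$-cycles;
- $U_k$, the number of grown $(k+1)$-cycles, that is, of old $k$-cycles hit exactly once;
- $D_k$, the number of old $k$-cycles hit more than once.

Then $2B_k$ is a sum of $2\mu_k$ indicators $I_w$, and $2U_k$ is a sum of $a_k$ of them. With $U_0=0$, the jump $\xi=C(G_m)-C(G_{m-1})$ satisfies
$$\xi_k=B_k+U_{k-1}-U_k-D_k.\tag{4}$$
If a $k$-cycle is hit more than once, its arcs close up into at least two spontaneous cycles of length at most $k$. Any two of these have total length at most $k+2$. Put $Y=\sum_{k\le r}(B_k+U_k)$. By Lemma 7,
$$\mathbf EY(Y-1)=O(q^{2r}/m^2).\tag{5}$$

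**Lemma 8.** *With $C_k=C_k(G_{m-1})$,*
$$0\le kC_k-m\mathbf E_mU_k\le k^2C_k/m,\qquad m\mathbf E_mD_k\le k^2C_k/m,$$
$$0\le\mu_k-m\mathbf E_mB_k\le\frac{kq^k}m\Big(1+\sum_{j\le r}jq^{-j}C_j\Big).$$

*Proof.* The number of hits on a $k$-cycle has mean $k/m$ and second factorial moment at most $k^2/m^2$. This gives the first line. Also $m\mathbf E_mB_1=d=\mu_1$.

For a spontaneous word $w$ of length $k\ge2$, the pattern $O_w^-$ is a path. Let $n_w$ count the starting vertices from which the corresponding walk repeats a vertex. By (3), $0\le1-m\mathbf E_mI_w\le(k+n_w)/m$. Such a walk runs around some $j$-cycle on consecutive steps. Choosing these steps, the cycle and the remaining letters gives $\sum_wn_w\le k\sum_j2jC_jq^{k-j}$. ∎

### 2.3. Pairs of cycles

Let $u,w$ have lengths $j\le k\le r+1$. Their *overlap* $\ell$ is the number of edges in the root component of $O_u\times O_w$. For $i\le j$, an overlap of at least $i$ determines $i$ letters of $w$ from $u$, in one of $2(i+1)$ ways. Hence
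$$\#\{(u,w):\ell\ge i\}=O\big((i+1)q^{j+k-i}\big).\tag{6}$$
Call the pair *thin* if $\ell\le0.6j$. In that case let $H(u,w)$ be the result of gluing along the root component alone. It is a figure eight if $\ell=0$ and a theta graph otherwise.

**Lemma 9.** *Let $\Xi=\sum\phi(u,w)\,\mathbf E_m1_{A_{H(u,w)}}$, summed over thin pairs of lengths $j\le k$, where $|\phi|\le1$. Then*
$$\operatorname{Var}\Xi=O\bigg(\frac{q^{2(j+k)}}{m^4}\Big[\frac{r^4}{m^2}+\frac{r^{O(1)}q^{-0.8j}}m+rq^{-j}+mq^{-j-k}\Big]\bigg).$$

*Proof.* By (3), it suffices to bound $m^{-4}\sum|\psi(H^-,H'^-)|$ over two thin pairs, with patterns $H,H'$ and overlaps $\ell,\ell'$. We use Lemma 5. Transverse pairs give the first term.

Each cycle of $H^-$ comes from $O_u$, from $O_w$ or from their symmetric difference. So $H^-$ has at most three cycles, each of length at least
$$\min(j,\,j+k-2\ell)-2\ge0.8j-2 .$$
The *shape* of $H$ records its underlying graph, its two oriented rooted cycles and the letters at the root. There are $O(\ell+1)$ shapes with overlap $\ell$. We use the following count.

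$(*)$ Given the shape and the word along a specified path or cycle of $H^-$ with $g$ edges, there are $O(q^{j+k-\ell-g})$ possibilities for $H$.

Indeed, the remaining edges can be labeled in turn, each next to an edge already labeled.

Suppose $H^-,H'^-$ are not transverse. Then some nonbacktracking walk in their product has a projection that repeats a vertex. Its first $\lceil0.8j\rceil-3$ steps give simple paths in both patterns that spell the same word. Each pattern has $O(r^2)$ simple paths. By $(*)$, there are $r^{O(1)}q^{2(j+k)-0.8j}$ such pairs, which gives the second term.

A cyclic gluing of rank one has $\chi=0$ and is determined by an isomorphism between two cycles. By (6) and $(*)$, the total number of these is at most a constant times
$$\sum_{\ell\le0.6j}(\ell+1)q^{j+k-\ell}\cdot rq^{j+k}\big(q^{-j}+q^{2\ell-j-k}\big)=O(rq^{j+2k}).$$
This gives the third term.

If $H^-$ has rank two, no edge was deleted in forming it, so it is a pair of disjoint cycles or a theta graph. A cyclic gluing of rank two is therefore an isomorphism $H^-\to H'^-$. Pairs of disjoint cycles have $\chi=0$ and account for $r^{O(1)}q^{j+k}$ gluings. Theta graphs have $\chi=-1$. To count them, assume by symmetry that $\ell'\le\ell$. Then $H'$ arises by placing a root on a branch of $H^-$ with fewer than $\ell$ edges, in $O(\ell)$ ways. By (6), there are $O(q^{j+k})$ such gluings. This gives the last term. ∎

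## 3. Process convergence in total variation

Start at time $0$ from $G_n$. The chain spends expected time $1/m$ in $G_{m-1}$, independently of the sequence of graphs. Let $\tau$ be the first $m>n$ at which $\xi$ is nonzero and not elementary. Let $p_m$ be the probability of such a jump given $G_{m-1}$, and put $S=\sum_{m>n}p_m$. The Yule system makes no such jumps, so $\Delta(n)\ge\mathbf P(\tau<\infty)$.

### 3.1. Proof of Theorem 1

*Step 1 (Upper bound).* We may assume that $n$ is large and $q^{2r}\le n$. For $y\ne0$, let $\alpha_y=m\mathbf E_m1\{\xi=y\}$, and let $\beta_y$ be the rate of the jump $y$ for the Yule system in state $C(G_{m-1})$. Let $Y_y$ be $B_k$ for $y=\mathbf e_k$, be $U_k$ for $y=\mathbf e_{k+1}-\mathbf e_k$, and be $0$ otherwise.

If $Y\le1$, every $D_k$ vanishes. Hence
$$\sum_{y\ne0}|1\{\xi=y\}-Y_y|\le2Y(Y-1).$$
Lemma 8 and $\mathbf EC_k\le\lambda_k$ give $\mathbf E\sum_y|m\mathbf E_mY_y-\beta_y|=O(r^2q^r/m)$. Together with (5), this yields
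$$\mathbf E\int_0^\infty\sum_y|\alpha_y-\beta_y|\,dt=\sum_{m>n}O(q^{2r}/m^2)=O(q^{2r}/n).\tag{7}$$

Couple the initial states using (1). While $N=C$, let both jump by $y$ at rate $\min(\alpha_y,\beta_y)$, and let each make its excess jumps alone. After they separate, run them independently. The marginals are correct, and (7) bounds the probability of separating after time $0$.

*Step 2 (Lower bound).* Take pairs $(u,w)$ of words of length $r$ with first letters $\pi_l,\pi_{l'}$, where $l<l'$. There are $\asymp q^{2r}$ of them. Let $\Pi=\sum X_{O_u\sqcup O_w}(G_{m-1})$. A given pair has $O(rq^r)$ cyclic gluings with all pairs together, and each has $\chi=0$. By Lemma 5,
$$\mathbf E\Pi\asymp q^{2r},\qquad \operatorname{Var}\Pi=O\big((rq^{-r}+r^2/m)q^{4r}\big).$$

Subdivide the first edges of $O_u$ and $O_w$ by one common root, obtaining a figure eight $K$. Let $\Theta=\sum1_{A_K}$. By (3), $\mathbf E_m\Theta\ge\Pi/(2m^2)$. By Lemma 7, $\mathbf P(Y\ge3\mid A_K)=O(q^r/m)$. If $\Theta\ge1$ and $Y=2$, then $\Theta=1$ and $\xi=-2\mathbf e_r$. Therefore $S\ge S'-S''$, where
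$$S'=\sum_m\frac{\Pi}{2m^2},\qquad S''=\sum_m\mathbf E_m[\Theta1\{Y\ge3\}].$$
Using Minkowski's inequality for the variance, we get
$$\mathbf ES'\asymp\frac{q^{2r}}n,\qquad\frac{\operatorname{Var}S'}{(\mathbf ES')^2}=O\Big(rq^{-r}+\frac{r^2}n\Big),\qquad\frac{\mathbf ES''}{\mathbf ES'}=O\Big(\frac{q^r}n\Big).\tag{8}$$
We also have
$$\mathbf P(\tau<\infty)=\mathbf E\sum_{n<m\le\tau}p_m\ge\mathbf E[S;\tau=\infty].\tag{9}$$
In particular, $2\mathbf P(\tau<\infty)\ge\mathbf E\min(S,1)$.

Increasing $n$ only decreases $\mathbf P(\tau<\infty)$. For the lower bound we may thus assume that $n/q^{2r}$ exceeds a large constant. By (8) and the Paley–Zygmund and Markov inequalities, $\mathbf P(S\ge\mathbf ES'/4)\ge c$. This proves the bound.

If $q^{2r}/n\to\infty$, we may likewise assume $n\ge q^{3r/2}$. Then (8) gives $S\to\infty$ in probability, and (9) gives $\mathbf P(\tau=\infty)\to0$.

The lower bound comes from an event that is null for $N$, so both bounds can be averaged over $V_s$. The unconditioned distance therefore has order $\mathbf E\min(1,q^{2r}/V_s)\asymp x\log(1+1/x)$. ∎

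### 3.2. Proof of Theorem 2

By Theorem 1, we may assume that $\gamma q^{2r}/n\to\Lambda\in(0,\infty)$. The steps $m>Ln$ contribute $O(1/L)$ to (7) and to $\mathbf ES$. We therefore work with $n<m\le Ln$ and let $L\to\infty$ at the end.

*Step 1 (Double events).* Call a pair of words occurring in $Y$ *typical* if both have length at least $r-\sqrt r$ and their overlap is at most $\sqrt r$. Let $\Theta$ now count the unordered pairs of cycles through $m$ that form $H(u,w)$ for a typical pair. The third cycle of such a pattern, if there is one, is longer than $r+1$. So Lemma 7 and (6) show that $\binom Y2-\Theta$ and $\Theta1\{Y\ge3\}$ both have mean $o(1/m)$. With $\mathcal D=\{Y=2,\Theta=1\}$, it follows that
$$\mathbf E[Y(Y-1);\mathcal D^c]=o(1/m).\tag{10}$$

On $\mathcal D$ the two cycles have total length above $r+2$. Hence every $D_k$ vanishes, and $\xi$ is a sum of two elementary jumps. Such a sum is zero or elementary exactly when it combines $\mathbf e_k$ with $\mathbf e_{k+1}-\mathbf e_k$.

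Let $\Theta'$ be $\Theta$ with these combinations omitted. Put $R_m=m\mathbf E_m\Theta$ and $R'_m=m\mathbf E_m\Theta'$. Then $\mathbf E|mp_m-R'_m|\to0$, and
$$m\mathbf ER'_m\sim\frac12\Big(\sum_{k\le r}\Big(\mu_k+\frac{a_k}2\Big)\Big)^2-\sum_{k\le r}\frac{\mu_ka_k}2\sim\gamma q^{2r}.$$
By Lemma 9, the part of $R_m$ with lengths $j,k$ has $L^2$ norm $O\big(q^{j+k}/m+(q^{j+k}/m)^{1/2}\big)$. Hence $\mathbf ER_m^2=O(1)$.

*Step 2 (Averaging over time).* Fix $\delta>0$ and let $m'\ge(1+\delta)m$. By (3), $R'_m$ is a nonnegative combination of indicators that $G_{m-1}$ contains a specified copy $F$ of some $H^-$. Condition on one of these events. Let $\tilde F\subset G_{m'-1}$ be the union of the paths into which the edges of $F$ grow. Given $\tilde F$, the graph $G_{m'-1}$ is uniform subject to containing $\tilde F$.

Within each label, the number of descendants of a set of edges evolves as a Pólya urn. Its mean is multiplied by $m'/m$, and its variance is $O(r)$. The chance that some vertex is inserted into two of our edges at once is $O(r^2/n)$. Thus, with probability $1-o(1)$, $\tilde F$ is a subdivision of $F$ with $O(r)$ edges, all of whose cycles are longer than $r+1$.

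A typical $H'^-$ has at most one cycle of such a length, so its cyclic gluings with $\tilde F$ have rank one. By $(*)$, there are $O(rq^r)$ of them over all $H'$. By symmetry under relabeling, conditioning on $\tilde F$ multiplies $\mathbf EX_{H'^-}$ by $1+\psi(\tilde F,H'^-)$. Lemma 5 now gives $\mathbf E[R'_{m'}\mid\tilde F]=\mathbf ER'_{m'}+o(1)$. Consequently, for fixed $x$,
$$\mathbf E[R'_m\min(R'_{m'},x)]\le\mathbf ER'_m\,\mathbf ER'_{m'}+o(1).$$

Truncation at $x$ changes $R'_m$ by $O(1/x)$ in $L^1$. Hence $\sum_m\min(R'_m,x)/m$ has variance at most $O_L(1/x+x^2\delta)+o(1)$. Letting $\delta\to0$ and then $x\to\infty$ shows that $S\to\Lambda$ in probability. Step 1 also gives $\max_mp_m\to0$ in probability.

Stop the martingale $1\{\tau>m\}/\prod_{n<i\le m}(1-p_i)$ just before $p_i$ exceeds $1/2$ or $\sum p_i$ exceeds $\Lambda+1$. It is then bounded and has mean one. We conclude that $\mathbf P(\tau=\infty)\to e^{-\Lambda}$, which proves the lower bound.

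*Step 3 (The other errors cannot be detected).* Let $\alpha'_y$ be the point of $[(1-\delta)\beta_y,(1+\delta)\beta_y]$ nearest to $\alpha_y$. By (10) and Lemma 8, the differences $\alpha_y-\beta_y$ come from $\mathcal D$, up to a total error $o(1)$ in $L^1$. The contribution of $\mathcal D$ is at most $3R_m$ in total.

Among elementary jumps, $\mathcal D$ affects only those with $k\ge r-\sqrt r-1$. By Lemma 6, the minimum of their rates $\beta_y$ tends to infinity in probability. Since $R_m$ is uniformly integrable,
$$\mathbf E\int\sum_{y\text{ elementary}}|\alpha_y-\alpha'_y|\,dt\to0 .$$

Construct a process $X$ with $X(0)=C(0)$ by the coupling of Section 3.1, using the rates $\alpha'_y$ until separation and the Yule rates afterwards. Then $\mathbf P(X\ne C)\le\mathbf P(\tau<\infty)+o(1)$.

In the joint chain before separation, multiply by $\beta_y/\alpha'_y$ the rate of every transition in which $X$ jumps by $y$. This turns $X$ into a Yule system started from $C(0)$. The relative entropy of the original joint chain with respect to the modified one is at most
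$$\mathbf E\int\sum_y\frac{(\alpha'_y-\beta_y)^2}{\beta_y}\,dt\le\delta\,\mathbf E\int\sum_y|\alpha_y-\beta_y|\,dt=O(\delta).$$
Pinsker's inequality and (1) give $\Delta(n)\le1-e^{-\Lambda}+O(\sqrt\delta)+o(1)$. ∎

## 4. Process convergence for long cycles

We now prove Theorem 3. Short cycles will be coupled exactly. For long cycles, we show that the graph and the Yule system can be driven by the same Brownian motion.

### 4.1. Moments of one insertion

Assume that $q^r\ge cn$ and $\varepsilon^2:=r^3q^r/n^2\to0$, and let $m>n$. Put $b=\lfloor r/10\rfloor$, so that $n^c\le q^b\le n^{1/5}$. Let $Y'=\sum_{k\le b}(B_k+U_k)$. For $b<k\le r$, define
$$\eta_k=B_k+U_{k-1}1\{k>b+1\}-U_k=\tfrac12\sum_ws_k(w)I_w,\qquad\hat\eta=(q^{-k/2}\eta_k)_{b<k\le r}.$$
Here $|s_k|\le1$, and $s_k$ is supported on a set $\mathcal W_k$ of $O(q^k)$ words. The essential cancellation is
$$\sum_ws_k(w)=-a_b1\{k=b+1\}.\tag{11}$$
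Set $\delta_m=r^2q^r/m^2+n^{-c}$.

**Lemma 10.** *We have $m\mathbf E|\hat\eta|^4=O(q^r/m^2+n^{-c})$ and $m\mathbf E[Y'|\hat\eta|^2]=O(\delta_m)$.*

*Proof.* Put $z=q^k/m$, so that $r^2(1+z)/m=O(1)$. Follow both $w$ and $w^{-1}$ from the vertex $m$, and let $F_w$ be the event that this two-sided walk visits some vertex twice. Stopping at the first repetition covers $F_w$ by $O(r^2)$ events $A_{K_1}$ with $\rho(K_1)=1$. We claim that, for every connected rooted $K$,
$$|\mathbf E[\eta_k\mid A_K]|\le O(2^{\rho(K)})+\tfrac1m\#\{w\in\mathcal W_k:A_K\subset F_w\}.\tag{12}$$

By Lemma 7 and (11), it suffices to count the words whose root component in $K\times O_w$ is not a gluing, since each causes an error $1/m$. For such a word, follow the two-sided walk inside $K$ as far as possible. If it repeats a vertex, then $A_K\subset F_w$. Otherwise it is a simple path with at least $|w|$ edges, which determines $w$ given its length. There are $O(r^22^{\rho(K)})$ simple paths in $K$, so (12) follows.

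Expand three of the factors of $\eta_k^4$ into events $A_K$, and apply (12) to the fourth. By repeated use of Lemma 7 and the bound $2^{\rho+1}$ on the number of words already present, the first term of (12) contributes $O(z(1+z)^2)$. The same argument, started from $K_1$, bounds the contribution of the second term by
$$\frac1m\sum_{w\in\mathcal W_k}\mathbf E\Big[\Big(\sum_{u\in\mathcal W_k}I_u\Big)^3;F_w\Big]=O\Big(z\frac{r^2}m(1+z)^3\Big)=O(z(1+z)^2).$$
Thus $m\mathbf E\hat\eta_k^4=O(q^{-k}+q^k/m^2)$, and Minkowski's inequality gives the first claim.

For the second, expand $Y'\eta_k$ and apply (12) to the other factor $\eta_k$. No word of $Y'$ lies in $\mathcal W_k$, so
$$\mathbf E[Y'\eta_k^2]=O\big(zq^b/m+z(1+z)r^2/m\big).$$
Divide by $z$ and sum over $k$. ∎

With $\hat{\mathbf e}_k=q^{-k/2}\mathbf e_k$, define
$$\Sigma=\sum_{b<k\le r}\Big[\mu_k\hat{\mathbf e}_k^{\otimes2}+\frac{a_k}2(\hat{\mathbf e}_{k+1}-\hat{\mathbf e}_k)^{\otimes2}\Big].$$
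Its eigenvalues are bounded away from $0$ and $\infty$. Write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Frobenius norm.

**Lemma 11.** *We can write $m\mathbf E_m[\hat\eta^{\otimes2};Y'=0]=\Sigma+P+P'$ with $\mathbf E\|P\|_1+\mathbf E\|P'\|_2^2=O(\delta_m)$.*

*Proof.* By Lemma 10 we may drop the restriction $Y'=0$. For the remaining errors, we bound the trace norm by the sum of the absolute entries. For $j\le k$, expand $\eta_j\eta_k$ over pairs $(u,w)$, and multiply by $mq^{-(j+k)/2}$.

Pairs with $w=u^{\pm1}$ give $\Sigma$ with $\mu_k$ and $a_k/2$ replaced by $m\mathbf E_mB_k$ and $m\mathbf E_mU_k$. By Lemmas 6 and 8, the expected error is $O(n^{-c})$.

By (6), there are $O(rq^{k+0.4j})$ pairs that are not thin. Those with $w\ne u^{\pm1}$ have $\mathbf EI_uI_w=O(m^{-2})$. They contribute $O(rq^{k/2-0.1j}/m)=O(n^{-c})$.

For thin pairs, the disconnected gluings contribute $O(r^2q^{(j+k)/2}/m^2)$ by Lemma 7. Summed over $j,k$, this is $O(\delta_m)$.

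What remains is a sum of at most four expressions as in Lemma 9. In their means, replacing $\mathbf P(A_{H(u,w)})$ by $m^{-2}$ and extending the sum to all pairs costs no more than the last two errors. By (11), the result is zero unless $j=k=b+1$, when it is $O(q^b/m)$. Put all these errors into $P$, and let $P'$ be the centered remainder. Lemma 9 gives
$$\mathbf E\|P'\|_2^2=\sum_{j\le k}O\Big(\frac{r^4q^{j+k}}{m^4}+\frac{r^{O(1)}q^{k+0.2j}}{m^3}+\frac{rq^k}{m^2}+\frac1m\Big)=O(\delta_m).\qquad∎$$

### 4.2. Proof of Theorem 3

Suppose first that $r^3q^r=o(e^{2s})$. Increasing $r$ if necessary, assume that $q^r\ge e^s$. Put $t_0=10\log(4q)$ and condition on $V_{s-t_0}=n$. It suffices to treat $n\asymp e^s$, start from $G_n$ at time $0$, and obtain the approximation for $t\ge t_0$. Let $T=4\log n=O(r)$, and set
$$\|f\|_*=\sup\{|f(t)-f(u)|:\ t,u\in[0,T],\ |t-u|\le1/r\}.$$

*Step 1 (Short cycles).* Apply the coupling of Section 3.1 with $b$ in place of $r$. It gives a stationary Yule system $Z$ on the lengths $1,\dots,b$, which is Markov in the joint filtration. With probability $1-O(q^{2b}/n)$, we have $Z=(C_k)_{k\le b}$ forever and $Y'\le1$ at every insertion. On this event, the running sum of $U_b$ equals the number $J(t)$ of jumps of $Z$ by $-\mathbf e_b$. In all cases, $Z$ does not jump at an insertion with $Y'=0$.

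*Step 2 (A linear equation for long cycles).* Let $M$ be the compensated sum of the vectors $\hat\eta1\{Y'=0\}$. Put $(Qx)_k=(k-1)x_{k-1}1\{k>b+1\}-kx_k$. On the event of Step 1, (4) gives, for $b<k\le r$,
$$C_k(t)=C_k(0)+1\{k=b+1\}J(t)+\int_0^t\big(\mu_k+(QC)_k\big)du+q^{k/2}M_k(t)+\mathcal R_k(t).\tag{13}$$
We claim that $\max_k\|\mathcal R_k\|_*/\sqrt{\lambda_k}\to0$ in probability. The remainder has three parts.

The first is $q^{k/2}$ times the compensated sum of $\hat\eta_k1\{Y'\ge1\}$. Since $\delta_m$ has expected time integral $o(1/r)$ on $[0,T]$, Lemma 10 and Doob's inequality make this vector martingale uniformly $o_P(r^{-1/2})$. That suffices, because $q^k\asymp r\lambda_k$.

The second consists of the $D_k$ and the errors in the rates of $U_k$ and $U_{k-1}$. By Lemma 8, its expected total variation is $O(kq^k/n)$.

The third is the error in the rate of $B_k$. By Lemma 8, its density is at most
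$$\frac{kq^k}m\Big(1+r+\sum_{j\le r}jq^{-j}|C_j-\mathbf EC_j(G_{m-1})|\Big).$$
The term $1+r$ contributes $O(kq^k/n)$ over any interval of length $1/r$. Lemma 6 gives $\operatorname{Var}C_j=O(\lambda_j)$, so the sum over $j$ has bounded mean. Its total contribution is therefore also $O(kq^k/n)$ in expectation.

Since $\sum_{k\le r}kq^k/(n\sqrt{\lambda_k})=O(\varepsilon)$, the claim follows.

*Step 3 (A common Brownian motion).* Lemmas 10 and 11 verify the hypotheses of Proposition 12 in the Appendix. We obtain a Brownian motion $W$ with covariance $\Sigma$, independent of $Z$, such that $\max_k\|M_k-W_k\|_*=o_P(r^{-1/2})$.

On a separate space, $N$ satisfies (13) with no remainder. There $Z=(N_k)_{k\le b}$, and $M$ is the compensated sum of the normalized elementary jumps with $k>b$. Its expected fourth-moment rate is $O(q^{-b})$. Its covariance rate differs from $\Sigma$ by $O(\sum_{k>b}kq^{-k}\sqrt{\lambda_k})=O(n^{-c})$ in expected trace norm. So Proposition 12 applies again.

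The pair $(Z,W)$ has the same law on both spaces. Join the spaces so that the two pairs coincide.

*Step 4 (Stability).* With probability tending to one, $x=(C_k-N_k)_{k>b}$ now solves $dx=Qx\,dt+df$ on $[0,T]$, where $\max_k\|f_k\|_*/\sqrt{\lambda_k}=o_P(1)$. Write $x(t)=e^{tQ}x(0)+\tilde x(t)$. Then, with $\tilde x_b=0$,
$$\tilde x_k(t)=\int_0^te^{-k(t-u)}\big(df_k(u)+(k-1)\tilde x_{k-1}(u)\,du\big).$$
Since $k\ge r/10$, integration by parts gives $\sup|\tilde x_k|\le O(\|f_k\|_*)+\sup|\tilde x_{k-1}|$. As $\sum_{j\le k}\sqrt{\lambda_j}=O(\sqrt{\lambda_k})$, we obtain $\max_k\sup|\tilde x_k|/\sqrt{\lambda_k}=o_P(1)$.

The entries of $e^{tQ}$ are the Yule probabilities $\binom{k-1}{j-1}e^{-jt}(1-e^{-t})^{k-j}$. For $t\ge t_0$, they are at most $2^re^{-rt/10}\le(2q)^{-r}$. Also $\sum_j|x_j(0)|=O_P(q^r)$. Hence
$$\sup_{t_0\le t\le T}\max_{k\le r}|C_k(t)-N_k(t)|/\sqrt{\lambda_k}=o_P(1).\tag{14}$$

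*Step 5 (Times after $T$).* With probability tending to one, $V_T\ge n^{9/2}$, while $q^{2r}\le n^4$. By (7), we can continue the graph so that, with probability tending to one, $C$ agrees forever with a Yule system $N'$ started from $C(T)$.

A Yule system consists of immigrating particles whose lengths increase independently. Continue $N$ with the same immigrants as $N'$, and with $\min(N_j(T),C_j(T))$ common particles of each length $j$. Then
$$|N_k(t)-N'_k(t)|\le\sum_{j\le k}|N_j(T)-C_j(T)|\qquad(t\ge T).$$
Together with (14), this proves sufficiency.

*Step 6 (Necessity).* Suppose that $r^3q^r\ge ce^{2s}$ along a sequence. Decreasing $r$, we may assume that $r^3q^r\asymp e^{2s}$. If the couplings existed, $X=(C_r(s)-\lambda_r)/\sqrt{\lambda_r}$ would be asymptotically standard normal.

Pass to a subsequence along which $(X,e^{-s}V_s)$ converges in law to $(X_\infty,\mathcal E)$, with $\mathcal E$ exponential. By Lemma 6, on $\{V_s>\delta e^s\}$ the variable $X$ is bounded in $L^2$, and $\mathbf E[X\mid V_s]\le-ce^s/V_s$ with $c$ independent of $\delta$. Therefore
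$$\mathbf E[X_\infty;\mathcal E>\delta]\le-c\,\mathbf E[1/\mathcal E;\mathcal E>\delta].$$
Letting $\delta\to0$ contradicts $\mathbf EX_\infty=0$. ∎

## 5. Linear eigenvalue statistics

Let $\mathrm{CNBW}_j$ count the closed cyclically nonbacktracking walks of length $j$. The polynomials of [10, Section 5] satisfy
$$\operatorname{tr}f_k(G)=\frac1{2k}\sum_{j\mid k}\operatorname{M\ddot ob}(k/j)\,\mathrm{CNBW}_j(G).$$

*Proof of Corollary 4.* We have $\mathrm{CNBW}_j=\sum_{i\mid j}2iC_i+\mathrm{Bad}_j$, where $\mathrm{Bad}_j$ counts the walks whose image has rank at least two. By Möbius inversion, $|\operatorname{tr}f_k-C_k|\le\frac1{2k}\sum_{j\le k}\mathrm{Bad}_j$.

Expose a walk with a given start and word one step at a time, as in [2]. A new edge ends at a visited vertex with probability at most $j/(m-j)$. A bad walk needs two such steps, so it has probability $O(j^4/m^2)$.

A bad walk in $G_m$ is either present in $G_{m-1}$ or a rotation of a bad walk starting at $m$. Hence
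$$\mathbf E\sup_{m\ge n}\mathrm{Bad}_j(G_m)=O\Big(\frac{j^4q^j}n+\sum_{m>n}\frac{j^5q^j}{m^2}\Big),$$
and so
$$\mathbf E\sup_{m\ge n}|\operatorname{tr}f_k(G_m)-C_k(G_m)|=O(k^4q^k/n).\tag{15}$$

By the first of these bounds, the two processes coincide outside an event of probability $O(r^5q^r/n)$. This transfers the upper bound of Theorem 1, and Theorem 2 when $q^{2r}=O(n)$. Larger $r$ follows because the distance increases with $r$. Finally, dividing (15) by $\sqrt{\lambda_k}$ and summing over $k$ gives $O(r^{9/2}q^{r/2}/n)$, which proves the last claim. ∎

## Appendix: A Gaussian coupling

**Proposition 12.** *Let $r\to\infty$, $p\le r$ and $1\le T=O(r)$. Let $\Sigma$ be a $p\times p$ covariance matrix with eigenvalues bounded away from $0$ and $\infty$. On a filtered space, let $Z$ be a nonexplosive countable-state chain that is Markov in the filtration. Let $M$ be a compensated sum of jumps in $\mathbb R^p$, with finite jump intensity $\nu_t$, that never jumps at the same time as $Z$. Suppose that $\Sigma_t:=\int y^{\otimes2}\nu_t(dy)=\Sigma+P_t+P'_t$ and*
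$$\mathbf E\int_0^T\!\!\int|y|^4\nu_t(dy)\,dt=O(r^{-3}),\qquad\mathbf E\int_0^T\big(\|P_t\|_1+\|P'_t\|_2^2\big)dt=o(1/r).$$
*Then an extension of the space carries a Brownian motion $W$ with covariance $\Sigma$, independent of $Z$, such that $\max_k\|M_k-W_k\|_*=o_P(r^{-1/2})$.*

*Proof.* Multiplying by $\Sigma^{-1/2}$, we may assume that $\Sigma=I$. We must then control the components along $p$ given vectors of bounded length. Call a process *negligible* if the maximum of $\|\cdot\|_*$ over these components is $o_P(r^{-1/2})$. Let $W',W''$ be independent auxiliary standard Brownian motions.

*Step 1 (Correcting the covariance).* Define $R_t=\min(\Sigma_t^{-1/2},2)$ by functional calculus, and put
$$M^1=\int R_t\,dM+\int(I-R_t\Sigma_tR_t)^{1/2}dW'.$$
This martingale has covariance rate exactly $I$. Let $\sigma_i$ be the eigenvalues of $\Sigma_t$. The trace of the covariance rate of $M^1-M$ is at most a constant times
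$$\sum_i(\sqrt{\sigma_i}-1)^2\le\sum_i\min(|\sigma_i-1|,|\sigma_i-1|^2)\le2\|P_t\|_1+4\|P'_t\|_2^2 .$$
The last inequality follows by taking diagonal entries in an eigenbasis of $\Sigma_t$. By Doob's inequality, $M^1-M$ is negligible.

*Step 2 (Cancelling the third moments).* Put $\kappa=r^{1/10}$, and choose $h\sim1/(\kappa r)$ with $T/h$ an integer. Using independent Poisson noise, construct a compensated jump process $M^2$ that jumps by $-\kappa y$ at $\kappa^{-3}$ times the intensity with which $M^1$ jumps by $y$.

Then $\hat M=M^1+M^2$ has covariance rate $(1+1/\kappa)I$. Its jump intensity satisfies
$$\int y^{\otimes3}\hat\nu_t(dy)=0,\qquad\mathbf E\int_0^T\!\!\int|y|^4\hat\nu_t(dy)\,dt=O(\kappa r^{-3}).$$

The expected number of jumps larger than $\sqrt h$ is $O(\kappa^3/r)=o(1)$, and their compensator has expected variation $o(\sqrt h)$. Remove them and apply Freedman's inequality in its continuous-time form [6]: a martingale with jumps at most $a$ and predictable variance at most $v$ ever exceeds $x$ with probability at most $\exp(-x^2/(2v+2ax))$.

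A union bound over $r^{O(1)}$ intervals and components now applies. With probability tending to one, the components of $\hat M$ oscillate by at most $\sqrt h\log^2r$ on every interval of length $h$. The same holds for $M^2$ on every interval of length $1/r$. Since $\sqrt h\log^2r=o(r^{-1/2})$, the process $M^2$ is negligible.

*Step 3 (Conditioning on $Z$).* For bounded $\Phi(Z)$, the Markov property makes $\mathbf E[\Phi(Z)\mid\mathcal F_t]$ a martingale in the filtration of $Z$. It is therefore purely discontinuous and jumps only when $Z$ does. So it is orthogonal to every square-integrable martingale that has no jump in common with $Z$. Such martingales thus remain martingales for $\mathcal G_t=\mathcal F_t\vee\sigma(Z)$.

*Step 4 (Lindeberg's method).* Let $t_i=ih$, let $g$ be a standard Gaussian vector, and let $f$ be measurable with $|f|\le1$. On $[t_i,t_{i+1}]$, define
$$u(t,x)=\mathbf Ef\Big(x+\sqrt{(1+1/\kappa)(t_{i+1}-t)+h/\kappa}\;g\Big).$$
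Its fourth derivative in any unit direction is $O(\kappa^2/h^2)$, independently of $p$.

Apply Itô's formula to $u(t,\hat M_t-\hat M_{t_i})$ and expand the jump term. The second-order terms cancel $\partial_tu$, and the third-order term vanishes. The drift is therefore $O(\kappa^2h^{-2})\int|y|^4\hat\nu_t(dy)$. By Step 3, the martingale part has conditional mean zero given $\mathcal G_{t_i}$.

Put $X=\hat M+\kappa^{-1/2}W''$. We have shown that the conditional law of $X_{t_{i+1}}-X_{t_i}$ given $\mathcal G_{t_i}$ is within
$$O(\kappa^2h^{-2})\,\mathbf E\Big[\int_{t_i}^{t_{i+1}}\!\!\int|y|^4\hat\nu_t(dy)\,dt\ \Big|\ \mathcal G_{t_i}\Big]$$
of $N(0,h(1+2/\kappa)I)$ in total variation. These bounds have expected sum $O(\kappa^5/r)=o(1)$.

A maximal coupling, conditionally on $Z$, now gives a standard Brownian motion $W$ independent of $Z$ such that $X=\sqrt{1+2/\kappa}\,W$ at all grid points with probability tending to one. By the oscillation bound of Step 2 and Gaussian tail bounds, $X-\sqrt{1+2/\kappa}\,W$ is negligible. So are $\kappa^{-1/2}W''$ and $(\sqrt{1+2/\kappa}-1)W$. Together with Steps 1 and 2, this shows that $M-W$ is negligible. ∎
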